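\documentclass[letterpaper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title{Birational positivity in dimension $4$ by differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Taji's theorem that, on a nonsingular projective
variety $X$ of dimension at most $4$ with $\kappa(X)\geq 0$, no subsheaf of
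$\Omega^p_X$ has a determinant of Kodaira dimension larger than $\kappa(X)$.
The proof covers his version of the theorem in arbitrary dimension. Relative
minimal models, flattening and the descent of divisors are replaced by one
elementary lemma, proved by differentiating rational functions along the
fibers of a fibration.
\end{abstract}

\maketitle

\section{Introduction}

By Bogomolov's inequality, a line bundle contained in the sheaf of $p$-forms
of a nonsingular complex projective variety $X$ has Kodaira dimension at most
$p$. Campana \cite{Cam95} proposed a bound in terms of the canonical bundle.
He considered the invariant
$$
\kappa^+(X):=\max\bigl\{\kappa(\det\sF)\ \big|\
0\neq\sF\subseteq\Omega^p_X \text{ coherent},\ p>0\bigr\},
$$
and predicted that it equals $\kappa(X)$ whenever $\kappa(X)\geq 0$. Taking
$\sF$ to be the canonical bundle shows that $\kappa^+(X)\geq\kappa(X)$.

Recall that a \emph{good minimal model} of a nonsingular projective variety
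$F$ is a birational map $\phi:F\dashrightarrow Y$ to a terminal projective
variety, such that $\phi^{-1}$ contracts no divisor and $K_Y$ is semi-ample
(see \cite{KM98}). Campana derived his prediction in dimension $n$ from the
existence of such models for varieties with $\kappa=0$ and dimension at most
$n$ \cite[Prop.~3.10]{Cam95}. Taji showed that lower dimensions suffice. The
purpose of this note is to give a simpler proof of his two theorems.

\begin{thm}[{Low dimensions, cf.~\cite[Thm.~1.4]{Taj14}}]\label{equality}
A nonsingular projective variety $X$ satisfies $\kappa^+(X)=\kappa(X)$ in each
of the following cases:

(i) $\dim X\leq 4$ and $\kappa(X)\geq 0$;

(ii) $\dim X=5$ and $\kappa(X)\geq 1$.
\end{thm}

Varieties with $\kappa=0$ have good minimal models in dimension at most $3$
(see \cite{Kol92}). So (i) and (ii) are the cases $m=1$ and $m=2$ of the next
statement.

\begin{thm}[{Arbitrary dimension, cf.~\cite[Thm.~1.5]{Taj14}}]\label{general}
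Let $n$ and $m$ be positive integers. Suppose that every nonsingular
projective variety with $\kappa=0$ and dimension at most $n-m$ has a good
minimal model. Then $\kappa^+(X)=\kappa(X)$ for every nonsingular projective
$n$-fold $X$ with $\kappa(X)\geq m-1$.
\end{thm}

As in \cite{Taj14}, Theorem~\ref{equality} and \cite[Cor.~5.3]{Cam95} show
that $\pi_1(X)$ is finite when $\dim X\leq 4$, $\kappa(X)=0$ and
$\chi(X,\sO_X)\neq 0$.

We keep Taji's first step, which builds on Cascini \cite{Cas06} and
Campana--Peternell \cite{CP11}. It produces a fibration $f:X\to Z$ with fibers
of Kodaira dimension zero, and an ample divisor $H$ on $Z$, such that
$aK_X-f^*H$ is pseudo-effective for some $a>0$. The difficulty is to pass from
this numerical statement to the inequality $\kappa(X)\geq\dim Z$, a problem
studied in general by Schnell \cite{Sch22}.

Taji takes a minimal model of $X$ over $Z$, flattens it, descends its
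canonical divisor to the new base, and then descends pseudo-effectivity by
means of movable curves. Kim \cite[\S1.3]{Kim24} records a condensed form of
this argument, with the relative model supplied by \cite{HX13}. He also gives
an analytic proof under a weaker assumption on the fibers, using the canonical
bundle formula and the Siu decomposition \cite[Thm.~1.3]{Kim24}. Zou's
preprint \cite{Zou24} uses the canonical bundle formula to treat arbitrary
fibers with $\kappa=0$. Finally, the recent preprints \cite{Ope26a,HJL26} give
proofs of the existence of good minimal models in all dimensions. That much
deeper theorem removes the dimension restrictions above, by Campana's argument
or by \cite{Ope26b}.

Our treatment of this step uses none of these tools and stays on the given
fibration. Pseudo-effectivity provides sections of $j(aK_X-f^*H)+A$ for all
$j>0$, with $A$ fixed. Viewed as rational functions, they span a
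finite-dimensional vector space over $\C(Z)$. Dividing by one function and
differentiating along the fibers lowers this dimension, and changes $A$ by a
divisor independent of $j$. We end with functions on $Z$, and for these $A$
can be replaced by a divisor pulled back from $Z$, which $jH$ absorbs.

Two deep inputs are shared with the original proof: Theorem~\ref{pe} below
and, for Theorem~\ref{equality}, the minimal model theory of threefolds.
Everything else that we quote is textbook material.

\section{Pseudo-effectivity and twisted sections}

We work over $\C$. For a Weil divisor $D$ on a normal variety $X$, we regard
$$
H^0(X,D)=\{u\in\C(X)^*\mid \Div(u)+D\geq 0\}\cup\{0\}
$$
as a subset of the function field. The following strengthening of Miyaoka's
generic semi-positivity theorem was stated in \cite{CP11}. A complete proof
was given by Campana and P\u{a}un.

\begin{thm}[{Quotients of cotangent tensors,
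cf.~\cite[Thms.~1.2, 1.3]{CP19}}]\label{pe}
Let $X$ be a nonsingular projective variety with $K_X$ pseudo-effective. For
$p>0$, every torsion free quotient of $(\Omega^1_X)^{\otimes p}$ has
pseudo-effective determinant.
\end{thm}

We shall use pseudo-effectivity through a standard consequence of Nadel
vanishing, whose usual proof we recall.

\begin{lem}[{cf.~\cite[V.1.4]{Nak04}}]\label{twist}
If $D$ is a pseudo-effective divisor on a nonsingular projective $n$-fold $X$,
then there is a divisor $A$ with $H^0(X,jD+A)\neq 0$ for all $j>0$.
\end{lem}

\begin{proof}
Let $B$ be very ample and put $A=K_X+(n+2)B$. Being big, $jD+B$ is
$\Q$-linearly equivalent to some $\Delta_0\geq 0$. Take
$x\notin\Supp\Delta_0$ and general members $B_0,\dots,B_n$ of $|B|$ through
$x$. Then $x$ is an isolated zero of the multiplier ideal $\sJ$ of
$\Delta=\Delta_0+\frac{n}{n+1}\sum B_i$. Since $jD+A-K_X-\Delta\sim_\Q B$ is
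ample, Nadel vanishing \cite[Thm.~9.4.8]{Laz04} gives
$H^1(X,\sO_X(jD+A)\otimes\sJ)=0$. Hence $\sO_X(jD+A)$ has a section that does
not vanish at $x$.
\end{proof}

\section{Bounding the refined Kodaira dimension}

By a \emph{fibration} $f:X\to Z$ we mean a surjective morphism with connected
fibers from a nonsingular projective variety to a normal projective variety.
The field $k:=\C(Z)$ is then algebraically closed in $\C(X)$. A prime divisor
on $X$ is \emph{horizontal} if it dominates $Z$, and \emph{vertical}
otherwise.

The next lemma is the main point. Dividing and differentiating is the
classical way to prove the Wronskian criterion for linear dependence, and
differentiation of sections is a familiar tool for linear series (see for
example \cite{EKL95}). We are not aware of an earlier use of it for the
present problem.

\begin{lem}\label{key}
Let $f:X\to Z$ be a fibration and $D$ a divisor on $X$. Call a $k$-linear
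subspace $V\subseteq\C(X)$ \emph{admissible} if there is a divisor $A$ on $X$
such that
$$
V\cap H^0(X,jD+A)\neq 0\quad\text{for infinitely many } j>0.
$$
If some subspace of finite dimension over $k$ is admissible, then $k$ is
admissible.
\end{lem}

\begin{proof}
We first bound the poles of a derivative. Let $\partial$ be a rational vector
field on $X$ with divisor of poles $P\geq0$. Let $A$ be any divisor, and let
$R$ be the reduced divisor with support $\Supp D\cup\Supp A$. Then
\begin{equation}\label{poles}
\partial\bigl(H^0(X,jD+A)\bigr)\subseteq H^0(X,jD+A+R+P)
\quad\text{for all } j.
\end{equation}
Indeed, take $0\neq u\in H^0(X,jD+A)$ and a prime divisor $W$. If $W$ is not
a component of $R$, then $u\in\sO_{X,W}$, so
$\ord_W(\partial u)\geq-\ord_WP$. If it is, write $u=t^ew$ with $t$ a
uniformizer and $w$ a unit of $\sO_{X,W}$. The Leibniz rule gives
$\ord_W(\partial u)\geq\ord_W(u)-1-\ord_WP$. This proves \eqref{poles}.

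Now let $V$ be an admissible subspace of least dimension. For $0\neq v\in V$
the space $v^{-1}V$ is admissible too, with $A+\Div(v)$ in place of $A$. So we
may assume that $1\in V$. Choose $A$, an infinite set $J$ of positive
integers, and functions $0\neq u_j\in V\cap H^0(X,jD+A)$ for $j\in J$.

Let $x_1,\dots,x_d$ be a transcendence basis of $\C(X)$ over $k$, and let
$\partial_i=\partial/\partial x_i$ be the associated $k$-derivations of
$\C(X)$. They are rational vector fields on $X$. In characteristic zero their
common kernel consists of the elements algebraic over $k$, so it is $k$.

Each $\partial_i$ is $k$-linear and kills $1\in V$. Thus $\partial_i(V)$ has
smaller dimension than $V$ and is not admissible. By \eqref{poles} this forces
$\partial_iu_j=0$ for all but finitely many $j\in J$. As this holds for
$i=1,\dots,d$, we have $u_j\in k$ for all but finitely many $j\in J$.
\end{proof}

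The lemma turns the numerical information into pluricanonical sections.

\begin{prop}\label{fibration}
Let $f:X\to Z$ be a fibration whose very general fiber has Kodaira dimension
zero and a good minimal model. Let $H$ be an ample Cartier divisor on $Z$ and
let $E\in|aK_X|$, with $a>0$. If $E-f^*H$ is pseudo-effective, then
$\kappa(X)\geq\dim Z$.
\end{prop}

\begin{proof}
Put $D=E-f^*H$ and take $A$ as in Lemma~\ref{twist}. Let $X_\eta$ be the
generic fiber of $f$ and consider the $k$-vector spaces
$$
V_j:=H^0\bigl(X_\eta,(jE+A)|_{X_\eta}\bigr)\subseteq\C(X).
$$
They increase with $j$, because $E\geq 0$. Also $V_j$ contains
$H^0(X,jD+A)\neq 0$, because $f^*H$ is vertical. Hence $V=\bigcup_jV_j$ is
admissible.

We check that $V$ has finite dimension. Let $F$ be a very general fiber and
$\phi:F\dashrightarrow Y$ a good minimal model. As $K_Y$ is semi-ample of
Kodaira dimension zero, $K_Y\sim_\Q0$. The effective divisor
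$\phi_*(E|_F)\sim aK_Y$ is therefore zero. Every prime divisor on $Y$ is the
transform of one on $F$, so inside $\C(F)=\C(Y)$ we have
$$
H^0\bigl(F,(jE+A)|_F\bigr)\subseteq H^0\bigl(Y,\phi_*(A|_F)\bigr).
$$
Since $f$ is flat near $F$, semicontinuity gives
\begin{equation}\label{bounded}
\dim_kV_j\leq h^0\bigl(F,(jE+A)|_F\bigr)\leq h^0\bigl(Y,\phi_*(A|_F)\bigr),
\end{equation}
and the last number does not depend on $j$.

By Lemma~\ref{key} there are now a divisor $A'$ and, for infinitely many $j$,
functions $u_j\in k^*$ whose divisors on $X$ satisfy
$$
\Div(u_j)+jE-jf^*H+A'\geq 0.
$$
The vertical components of $A'$ map into a proper closed subset of $Z$. So we
can fix an effective Cartier divisor $G$ on $Z$ such that $f^*G$ is at least
the vertical part of $A'$. Then
$$
\Div(u_j)+jE-f^*(jH-G)\geq 0.
$$
Along vertical prime divisors this follows from the previous inequality. Along
horizontal ones it holds because $u_j$ comes from $Z$, so that only $jE\geq0$
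contributes. For large $j$ the divisor $jH-G$ is ample, and we obtain
$$
\kappa(X)=\kappa(jE)\geq\kappa\bigl(f^*(jH-G)\bigr)=\dim Z. \qedhere
$$
\end{proof}

To finish we need Iitaka's theorem \cite[Thm.~2.1.33]{Laz04}: if $M$ is a
divisor on $X$ with $\kappa(M)>0$, then for large and divisible $c$ the maps
defined by $|cM|$ are birationally equivalent to one fibration, whose base has
dimension $\kappa(M)$. When this \emph{Iitaka fibration} is a morphism on $X$,
its very general fiber $F$ satisfies $\kappa(M|_F)=0$.

\begin{proof}[Proof of Theorem~\ref{general}]
Note that $\kappa(X)\geq m-1\geq0$. Since $\Omega^p_X$ embeds in
$(\Omega^1_X)^{\otimes p}$, it is enough to prove $\kappa(L)\leq\kappa(X)$ for
$L=\det\sF$, where $\sF$ is a nonzero coherent subsheaf of
$(\Omega^1_X)^{\otimes p}$. Saturating $\sF$ adds an effective divisor to $L$,
so we may assume that the quotient $\sQ$ is torsion free. With $N=pn^{p-1}$,
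Theorem~\ref{pe} shows that $NK_X-L=\det\sQ$ is pseudo-effective. This is the
only property of $L$ that we use.

Suppose that $\kappa(L)>\kappa(X)$ and put $M=K_X+L$. As $\kappa(X)\geq0$, we
have
$$
\kappa(M)\geq\kappa(L)\geq m.
$$
Fix $c$ as in Iitaka's theorem, divisible enough that $|cK_X|\neq\emptyset$.
Let $\mu:X'\to X$ be a resolution of the base locus of $|cM|$. The divisor
$K_{X'}-\mu^*K_X$ is effective and exceptional. Replacing $(X,L)$ by
$(X',\mu^*L)$ therefore preserves the section rings of $K_X$, $L$ and
$M=K_X+L$, as well as the pseudo-effectivity of $NK_X-L$. So we may assume
that the moving part of $|cM|$ is free. The Stein factorization of the
morphism it defines is the Iitaka fibration $f:X\to Z$ of $M$, and there is an
ample Cartier divisor $H$ on $Z$ with $|cM-f^*H|\neq\emptyset$.

Let $F$ be a very general fiber of $f$. Both $K_X$ and $L$ have effective
multiples, and $K_F\sim K_X|_F$, so
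$$
0\leq\kappa(F)\leq\kappa(M|_F)=0.
$$
Moreover $\dim F=n-\kappa(M)\leq n-m$. By hypothesis $F$ has a good minimal
model. For $E\in|c(N+1)K_X|$ the divisor
$$
E-f^*H\sim c(NK_X-L)+(cM-f^*H)
$$
is pseudo-effective. Proposition~\ref{fibration} gives
$\kappa(X)\geq\dim Z=\kappa(M)\geq\kappa(L)$, a contradiction.
\end{proof}

\begin{rem}[Tensor powers]
The proof bounds $\kappa(\det\sF)$ for subsheaves of every tensor power of
$\Omega^1_X$. Under the hypotheses of Theorem~\ref{equality} or
Theorem~\ref{general} it thus also recovers the birational stability of the
cotangent bundle, in the sense of Campana's appendix to \cite{Taj14}.
\end{rem}

\begin{rem}[The role of the minimal model]
In Proposition~\ref{fibration}, the model $Y$ and the relation $E\sim aK_X$
serve only to obtain the bound \eqref{bounded}. The same proof gives
$\kappa(E)\geq\dim Z$ for any effective divisor $E$ such that $E-f^*H$ is
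pseudo-effective and $E|_F$ has numerical dimension zero, in the sense that
$h^0(F,jE|_F+B)$ is bounded in $j$ for each divisor $B$ on $F$. The closest
earlier results of this kind are due to Nakayama \cite[V.2.26]{Nak04} and
Lehmann \cite{Leh15}. They descend the positive part of the divisorial Zariski
decomposition after a birational modification of the base.
\end{rem}

\end{document}
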